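\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\F}{\ensuremath{\mathcal{F}}\xspace}
\newcommand{\C}{\ensuremath{\mathcal{C}}\xspace}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}
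\newcommand{\mintw}{\min\tw}
\newcommand{\FM}{\textsc{\F-Minor-Free Deletion}\xspace}
\newcommand{\FS}{\textsc{\F-Subgraph-Free Deletion}\xspace}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\MK}{\ensuremath{\mathsf{MK[2]}}\xspace}
\newcommand{\containment}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}\xspace}

\title{A Kernelization Trichotomy for Structural Parameterizations of $\mathcal{F}$-Minor-Free Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donkers and Jansen determined the finite families \F for which \FM has a polynomial Turing kernel when parameterized by the deletion distance to treewidth $\mintw(\F)$. They asked whether their Turing kernel can be replaced by an ordinary kernel, and whether every \F gives a polynomial kernel for the distance to a linear forest. We show that, unless \containment, both answers are negative already for $\F=\{P_3,2\cdot P_2\}$. We then classify the problem for \emph{every} \F and \emph{every} treewidth bound. It has a polynomial kernel, or it has a polynomial Turing kernel but no polynomial kernel, or it is \MK-hard. The first two cases are separated by a decidable exchange property of \F. When \F contains a $P_3$-subgraph-free graph, we obtain such a trichotomy for the distance to every minor-closed class. Both classifications also hold for \FS. For the distance to a linear forest, we prove that \FM always has a polynomial Turing kernel, and that it has a polynomial kernel when the graphs in \F are connected.
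\end{abstract}

\section{Introduction}

\paragraph{Background and motivation}
A \emph{kernelization} replaces an instance with parameter $k$, in polynomial time, by one equivalent instance whose size is bounded in terms of $k$. A \emph{Turing kernelization} has more freedom: it solves the instance in polynomial time while consulting an oracle on any number of instances of such bounded size. In both cases one hopes for a size bound polynomial in $k$; see~\cite{FLSZ}. Hardness for the class \MK of Hermelin et al.~\cite{HKSWW} excludes a polynomial kernel unless \containment, and it excludes a polynomial Turing kernel unless all problems in \MK have one.

We study these notions for \FM, in which at most $\ell$ vertices must be deleted from a graph $G$ so that no member of the fixed finite family \F remains as a minor, and for the analogous problem \FS. Guarantees in terms of $\ell$ are of no use when solutions are large. One therefore takes as parameter the size of a \emph{modulator} to a simple graph class \C, that is, a set $X$ with $G-X\in\C$. For \VC, Jansen and Bodlaender~\cite{JB} found a polynomial kernel when \C is the class of forests. Bougeret, Jansen, and Sau~\cite{BJS} showed that a minor-closed class \C allows a polynomial kernel exactly when it has bounded \emph{bridge-depth}, unless \containment.

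Donkers and Jansen~\cite{DJ} considered all families \F, with \C the class of graphs of treewidth at most $\mintw(\F):=\min_{H\in\F}\tw(H)$. If every member of \F has a component on at least three vertices, they proved that both deletion problems are \MK-hard. In the other case, where \F contains a $P_3$-subgraph-free graph, they gave a polynomial Turing kernel. They asked whether it can be turned into an ordinary kernel. They also asked whether \FM has a polynomial kernel for every \F when \C is the class of \emph{linear forests}, the disjoint unions of paths.

Related work has concentrated on families of connected graphs. For these, Jansen and Pieterse~\cite{JP} gave a polynomial kernel for the distance to bounded treedepth. Extending work of Dekker and Jansen~\cite{DeJ}, Bougeret, Brandwein, and Sau~\cite{BBS} obtained a dichotomy over all minor-closed classes for several kinds of families, including biconnected families with a planar member. Their kernel settles the linear forest question when the members of \F are connected, one is planar, and none is a path. Greilhuber and Sharma~\cite{GS} settled it for \textsc{Component Order Connectivity}, even for the distance to pathwidth one. Ghazy, Greilhuber, and Hartmann~\cite{GGH} derived general lower bounds from large blocking sets, and point out that it seems difficult to extend these to disconnected forbidden minors.

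\paragraph{Results}
Throughout the paper, \F is a nonempty finite set of graphs, each with at least one edge. (If a member is edgeless, then only a constant number of vertices can be kept and brute force solves the problem.)

The Turing kernel of~\cite{DJ} can be improved for some families and not for others. To describe the boundary, suppose that \F contains a $P_3$-subgraph-free graph. Isolated vertices in the members of \F are then immaterial, so we remove them. Call a graph \emph{free} if it contains no member as a minor, or as a subgraph in the case of \FS. Write $+$ for disjoint union and $\vc$ for the vertex cover number. For a free graph $L$, let $b(L)$ be the largest $m\geq0$ such that $L+K_{m,n}$ is free for all $n$.

\begin{definition}\label{def:absorb}
The family \F \emph{absorbs} a graph $J$ if, for every graph $L$ such that $L+J$ is free, there is a set $D\subseteq V(L)$ with $b(L-D)\geq |D|+\vc(J)$.
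\end{definition}

A solution that keeps $J$ gains $\vc(J)$ vertices over one that keeps only an independent set of $J$. Absorption says that the same gain is available from vertices with arbitrarily many common neighbors, where we may give up part of $L$ if we make up for it. Our first theorem covers all families, all treewidth bounds, and both kinds of kernelization.

\begin{theorem}\label{thm:tw}
Let $t\geq0$. The following holds for \FM and for \FS, parameterized by the deletion distance to treewidth at most $t$.
\begin{enumerate}
\item If $t<\mintw(\F)$, then there is a polynomial kernel.
\item If $t=1$ and \F contains a $P_3$-subgraph-free graph, then there is a polynomial Turing kernel. If \F absorbs all matchings $j\cdot P_2$, then there is a polynomial kernel. Otherwise there is none, unless \containment.
\item In all remaining cases the problem is \MK-hard.
\end{enumerate}
\end{theorem}

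The Turing kernel in the second item and the hardness for families without a $P_3$-subgraph-free member are the results of~\cite{DJ}. For minors, the first item was known when \F has a planar member~\cite{FLMS,GLLMW} or $t=0$~\cite{FJP}; we extend the argument of Fomin et al.~\cite{FLMS} to all families. The main contribution is the characterization in the second item. Its condition is decidable (Proposition~\ref{prop:finite}), and both outcomes occur.
\begin{itemize}
\item For $\F=\{c\cdot P_2\}$ we have $b(L)=c-1-\nu(L)$, where $\nu$ is the matching number. Hence all matchings are absorbed, with $D=\emptyset$. The Turing kernel of~\cite{DJ} can thus be replaced by a kernel whenever \F consists of a single graph.
\item For $\F=\{P_3,2\cdot P_2\}$ the free graphs are those with at most one edge. The graph $P_2$ is free but $b(\emptyset)=0$, so $P_2$ is not absorbed.
\end{itemize}

For families of this kind we can go beyond treewidth. Let $\C^\infty$ be the class of graphs $J$ such that $n\cdot J\in\C$ for all $n$.

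\begin{theorem}\label{thm:classes}
Let \F contain a $P_3$-subgraph-free graph and let \C be a nonempty minor-closed class. The following holds for \FM and for \FS, parameterized by the deletion distance to \C.
\begin{enumerate}
\item If \C has bounded bridge-depth and \F absorbs every graph in $\C^\infty$, then there is a polynomial kernel.
\item If \C has bounded bridge-depth and \F does not absorb some graph in $\C^\infty$, then there is a polynomial Turing kernel, but no polynomial kernel unless \containment.
\item If \C has unbounded bridge-depth, then the problem is \MK-hard.
\end{enumerate}
\end{theorem}

For $\F=\{P_2\}$ this is the dichotomy of~\cite{BJS}, on which our proof relies. For $\F=\{P_3,2\cdot P_2\}$ it excludes a polynomial kernel even for the distance to maximum degree one. So the question about linear forests has a negative answer, and the connectivity assumption in the kernel of Jansen and Pieterse~\cite{JP} cannot be dropped. Our last theorem shows that the answer becomes positive if one allows Turing kernels or requires connectivity.

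\begin{theorem}\label{thm:linear}
For every \F, the \FM problem has a polynomial Turing kernel when parameterized by the deletion distance to a linear forest. If all graphs in \F are connected, then it has a polynomial kernel.
\end{theorem}

Our lower bound is a cross-composition, in the spirit of the one for \textsc{Clique} parameterized by vertex cover~\cite{BJK}. Each input formula receives a copy of a graph $J$ that is not absorbed. The difficulty is to prevent a solution from obtaining the same gain elsewhere, for instance by mixing several copies of $J$. We use the consistency graph of Feige et al.~\cite{FGLSS} on all partial assignments of a fixed size. In this graph, any few vertices that disagree with an assignment have many common neighbors that agree with it.

The upper bounds rest on a sparsification lemma. The modulator imposes many local constraints on $G-X$, and a solution decides which of them are active. We select polynomially many constraints that determine the cost of every relevant choice, even when polynomially many constraints are waived. The use of conflicts and blocking sets for such purposes originates in~\cite{JB} and was developed in~\cite{BJS,HKP,JP}. Our lemma combines it with a marking procedure on a tree decomposition and with the sunflower lemma.

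\paragraph{Organization}
Section~\ref{sec:prelims} collects definitions and tools. The lower bounds are in Section~\ref{sec:lower} and the sparsification lemma is in Section~\ref{sec:sparse}. Section~\ref{sec:kernel} completes the proofs of Theorems~\ref{thm:tw} and~\ref{thm:classes}, and Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. We write $P_n$ for the path on $n$ vertices, $n\cdot G$ for $n$ disjoint copies of $G$, and $\alpha(G)$ for the independence number. The open and closed neighborhoods of a vertex set $S$ are $N(S)$ and $N[S]$. Let $h:=\max_{H\in\F}|V(H)|$. Every member of \F is a minor of $K_h$, and hence of $K_{h,h}$. Hidden constants may depend on \F and \C. For $\mathit{type}\in\{\text{minor},\text{subgraph}\}$ we consider the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
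\textsc{\F-$\mathit{type}$-Free Deletion}, parameterized by the distance to \C\\
\textbf{Input:} A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\C$, and an integer $\ell$.\\
\textbf{Parameter:} $k:=|X|$.\\
\textbf{Question:} Is there a \emph{solution} of size at most $\ell$, that is, a set $Y\subseteq V(G)$ with $|Y|\leq \ell$ whose deletion destroys every occurrence of a member of \F as a $\mathit{type}$?
\end{minipage}}\medskip

Supplying $X$ is no restriction. All our upper bounds concern minor-closed classes of bounded treewidth, for which a minimum modulator can be approximated within a constant factor~\cite{GLLMW}.

By a \emph{compression} we mean a polynomial-time reduction to an instance of size $k^{\Oh(1)}$ of some language in \NP. Both deletion problems are \NP-hard~\cite{LY}, and the whole vertex set is always a modulator. This gives the following.

\begin{observation}\label{obs:compress}
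A compression yields a polynomial kernel. An algorithm that runs in polynomial time and makes queries of size $k^{\Oh(1)}$ to a language in \NP yields a polynomial Turing kernel.
\end{observation}

We use two sources of hardness. First, suppose that 3-CNF formulas $\Phi_1,\dots,\Phi_s$ on the same $n$ variables can be combined, in polynomial time, into one instance with parameter $n^{\Oh(1)}$ that is positive if and only if some $\Phi_i$ is satisfiable. Such a \emph{cross-composition} rules out a polynomial kernel unless \containment~\cite{BJK}. Second, \textsc{cnf-sat} parameterized by the number of variables is \MK-complete under polynomial-time reductions that increase the parameter polynomially~\cite{HKSWW}.

\paragraph{Bridge-depth}
We only need the following properties of this parameter. A \emph{blocking set} of a graph is a vertex set contained in no minimum vertex cover. The \emph{triangle-path} of length $j$ consists of disjoint triangles $\{a_i,b_i,c_i\}$ for $1\leq i\leq j$ and the edges $b_ia_{i+1}$ for $1\leq i<j$.

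\begin{theorem}[\cite{BJS}]\label{thm:bjs}
Forests have bridge-depth at most one, and adding a vertex increases bridge-depth by at most one. Let \C be minor-closed. If \C has bounded bridge-depth, then it has bounded treewidth, the inclusion-minimal blocking sets of its graphs have bounded size, and \VC has a polynomial kernel parameterized by the distance to \C. Otherwise \C contains all triangle-paths.
\end{theorem}

\paragraph{Families with a $P_3$-subgraph-free member}
Let \F be such a family. By~\cite[Section~4]{DJ}, removing the isolated vertices from its members changes the set of \F-$\mathit{type}$-free graphs only on graphs of bounded size. Instances in which $|V(G)|-\ell$ is bounded can be solved by brute force. So in the setting of Theorem~\ref{thm:classes} we assume that no member has an isolated vertex. The free graphs are then closed under taking subgraphs and under adding isolated vertices.

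Some member of \F is now a matching, so free graphs have vertex cover number less than $h$. Let $\tau$ be the largest vertex cover number of a free graph. Note that $b(L)\leq\tau$ for all free $L$. Let $\alpha_\F(G)$ be the largest size of a vertex set that induces a free subgraph of $G$. An instance is positive if and only if $\alpha_\F(G)\geq|V(G)|-\ell$.

By the theorem of Nemhauser and Trotter~\cite{NT} (see also~\cite{FLSZ}), the vertex set of a graph $H$ has a partition $(C,P,L)$ such that $C$ is independent, $N(C)\subseteq P$, the set $P$ can be matched into $C$, and $|P|+|L|/2\leq\vc(H)$. We call it a \emph{crown partition}. If $H$ is free, then $|P|+|L|\leq2\tau$ and the subgraph $H[L]+|P|\cdot P_2$ is free.

\begin{proposition}\label{prop:finite}
Given \F, one can decide whether it absorbs all matchings.
\end{proposition}
\begin{proof}
It suffices to check Definition~\ref{def:absorb} for $J=j\cdot P_2$ with $j\leq h$ and for graphs $L$ on at most $2h$ vertices. Indeed, let $L+j\cdot P_2$ be free and let $(C,P,L_0)$ be a crown partition of $L$. Then $L[L_0]+(|P|+j)\cdot P_2$ is free, so it is one of the cases checked. If $D_0$ works for it, then $D_0\cup P$ works for $L$ and $j\cdot P_2$.

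To compute $b(L)$ it suffices to test $L+K_{m,n}$ for $m\leq h$ and $n=h^2+h$. To see this, take a minimal minor model of a member of \F, with a spanning tree for each branch set and one host edge for each edge of that member. On the side of size $n$ it uses at most $h$ singleton branch sets, at most $h(h-1)$ endpoints of these host edges, and at most $m$ internal vertices of the spanning trees. A subgraph uses at most $h$ vertices.
\end{proof}

\paragraph{Tree decompositions}
Fix a rooted tree decomposition of a graph $A$ in which nodes have at most two children and bags have at most $\omega$ vertices. For a set $M$ of nodes, let $W(M)$ be the union of their bags. Each component of the tree minus $M$ defines a \emph{piece} of $M$, consisting of the vertices that occur only in bags of that component. The pieces partition $V(A)\setminus W(M)$, and no edge joins two of them. Enlarging $M$ refines the pieces. Closing $M$ under lowest common ancestors at most doubles its size; afterwards there are at most $2|M|+1$ pieces, each with at most $2\omega$ neighbors (cf.~\cite{FLMS}). The next lemma is a form of the usual packing-or-covering argument.

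\begin{lemma}\label{lem:mark}
Given $m\geq1$ and a polynomial-time testable property of vertex sets, one can find one of the following in polynomial time:
\begin{enumerate}
\item[(i)] pairwise disjoint sets $R_1,\dots,R_m,B\subseteq V(A)$ such that $|B|\leq m\omega$, and each $R_i$ has the property and satisfies $N(R_i)\subseteq B$;
\item[(ii)] a set $M$ of at most $3m$ nodes, each piece of which is contained in a set without the property.
\end{enumerate}
\end{lemma}
\begin{proof}
Process the nodes bottom-up. For a node $a$, consider its proper descendants that can be reached from $a$ without entering a marked node. Let $R(a)$ be the set of vertices that occur only in their bags, and mark $a$ if $R(a)$ has the property. As soon as $m$ nodes are marked, their sets $R(a)$ and the union $B$ of their bags give~(i). If this never happens, let $M$ consist of the root, the marked nodes, and the children of marked nodes. The parent $a$ of the top node of a component of the tree minus $M$ is unmarked, and the corresponding piece lies in $R(a)$. This gives~(ii).
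\end{proof}

\paragraph{Boundaried graphs}
An \emph{$s$-boundaried graph} has $s$ distinguished vertices, numbered $1,\dots,s$. Two such graphs are \emph{glued} by identifying equally numbered vertices. They are \emph{equivalent} if, for every third one, gluing it to the first gives an \F-minor-free graph exactly when gluing it to the second does. Since \F-minor-freeness is expressible in monadic second-order logic, there are finitely many classes for each $s$, and each is definable in that logic~\cite{Courcelle}. For disjoint $D,L\subseteq V(G)$, let $G\langle D,L\rangle$ be $G[D\cup L]$ without the edges inside $L$, with boundary $L$ numbered according to a fixed order of $V(G)$.

\begin{lemma}\label{lem:saturate}
For every $s$ there is a constant $q$ with the following property. Let $G$ be \F-minor-free, let $|L|\leq s$, and let $D_1,\dots,D_q$ be components of $G-L$ for which the graphs $G\langle D_i,L\rangle$ lie in one class. Then gluing another graph of that class onto $L$ leaves $G$ \F-minor-free.
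\end{lemma}
\begin{proof}
Let $q$ bound the number of classes for all boundary sizes up to $s$. Let $B_j$ be the result of gluing together $j$ graphs of the given class. The set of graphs whose gluing with $B_j$ is \F-minor-free can only shrink as $j$ grows. Hence $B_j$ and $B_{j+1}$ are equivalent for some $j\leq q$. Gluing preserves equivalence, so $B_q$ and $B_{q+1}$ are equivalent.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section \F contains a $P_3$-subgraph-free graph, \C is minor-closed, and $\mathit{type}$ is arbitrary. We begin with the lower bound that separates kernels from Turing kernels.

\begin{lemma}\label{lem:compose}
If \F does not absorb some $J\in\C^\infty$, then \textsc{\F-$\mathit{type}$-Free Deletion} has no polynomial kernel parameterized by the distance to \C, unless \containment.
\end{lemma}
\begin{proof}
Fix a graph $L$ such that $L+J$ is free and $b(L-D)<|D|+\vc(J)$ for all $D\subseteq V(L)$. Choose a constant $\mu>\tau$ so large that
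\begin{equation}\label{eq:notfree}
(L-D)+K_{|D|+\vc(J),\,\mu-\tau}\quad\text{is not free for any }D\subseteq V(L).
\end{equation}
Let $\rho:=\max\{4,|V(L)|+\vc(J)\}$. We give a cross-composition of 3-CNF formulas $\Phi_1,\dots,\Phi_s$ on the same $n$ variables, where we may assume $n\geq\rho$.

Introduce a \emph{selector} variable $y_C$ for each of the $\Oh(n^3)$ possible clauses $C$, together with the \emph{constraint} $y_C\Rightarrow C$. Let $\mathcal V$ consist of the original variables and the selectors. Let $\sigma_i$ be the assignment to the selectors that sets $y_C$ to true exactly when $C$ occurs in $\Phi_i$. Then $\Phi_i$ is satisfiable if and only if $\sigma_i$ extends to an assignment of $\mathcal V$ satisfying all constraints. Call the $\rho$-element subsets of $\mathcal V$ \emph{scopes}, and let $g$ be their number. We construct a graph $G$ as follows.
\begin{enumerate}
\item For each scope $B$ and each assignment $\pi$ of $B$ that satisfies the constraints whose variables lie in $B$, create $\mu$ vertices, the \emph{copies} of $\pi$. Join two of these vertices if their assignments disagree on a common variable. Call the resulting graph $\Gamma$.
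\item For each $i$, add a copy $J_i$ of $J$ and fix a minimum vertex cover $T_i$ of $J_i$. Join every vertex of $T_i$ to all vertices of $\Gamma$ whose assignment disagrees with $\sigma_i$.
\item Add a disjoint copy of $L$.
\end{enumerate}
The set $X:=V(\Gamma)\cup V(L)$ has size $n^{\Oh(1)}$, and $G-X=s\cdot J\in\C$. Put
\[
\kappa:=g\mu+|V(L)|+s\,\alpha(J)+\vc(J),\qquad \ell:=|V(G)|-\kappa.
\]
We show that $\alpha_\F(G)\geq\kappa$ if and only if some $\Phi_i$ is satisfiable.

Suppose that $\sigma$ extends $\sigma_i$ and satisfies all constraints. Keep all copies of all restrictions of $\sigma$ to scopes, all of $L$ and $J_i$, and $V(J_j)\setminus T_j$ for each $j\neq i$. These $\kappa$ vertices induce $L+J$ together with isolated vertices, which is a free graph.

Conversely, let $G[I]$ be free with $|I|\geq\kappa$. Removing at most $\tau$ vertices from $I$ leaves an independent set, which must have at least $g\mu-\tau$ vertices in $\Gamma$. For each scope, this set contains copies of at most one assignment. So for every scope it contains at least $\mu-\tau>0$ copies of exactly one assignment. These assignments agree with each other and define an assignment $\sigma$ of $\mathcal V$. Every constraint lies within a scope, so $\sigma$ satisfies all constraints.

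Assume for a contradiction that $\sigma$ extends no $\sigma_i$. Let $D:=V(L)\setminus I$. Let $R$ consist of the vertices of $I$ that lie in some $T_i$, and the vertices of $I\cap V(\Gamma)$ that disagree with $\sigma$. Then
\[
\kappa\leq|I|\leq g\mu+|R|+s\,\alpha(J)+|V(L)|-|D|,
\]
so $R$ has a subset $R'$ of size $|D|+\vc(J)\leq\rho$. Each vertex of $R'$ is associated with a partial assignment, namely its own or some $\sigma_i$, that disagrees with $\sigma$ on a variable. Choose a scope $B$ containing one such variable for every vertex of $R'$. The set $I$ contains at least $\mu-\tau$ copies of $\sigma|_B$, and each of them is adjacent to all of $R'$. Thus $G[I]$ contains the graph in~\eqref{eq:notfree} as a subgraph, a contradiction. Hence $\sigma$ extends some $\sigma_i$, and $\Phi_i$ is satisfiable.
\end{proof}

The second lower bound transfers a known reduction for \VC~\cite{BJS,CLPPS} to our problems.

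\begin{lemma}\label{lem:mk}
If \C contains all triangle-paths, then \textsc{\F-$\mathit{type}$-Free Deletion} parameterized by the distance to \C is \MK-hard.
\end{lemma}
\begin{proof}
Given a CNF formula on $n$ variables without empty clauses, create an edge for each variable and label its endpoints by the two literals. For a clause with $j$ literals, take a triangle-path of length $j$, delete $a_1$ and $b_j$, and join $c_i$ to the negation of the $i$th literal. Call the resulting graph $G_0$.

An independent set has at most $j$ vertices in this clause gadget. If it has $j$, then it contains some $c_i$, as otherwise it would have to contain $b_1,b_2,\dots,b_j$. Conversely, $\{b_1,\dots,b_{i-1},c_i,a_{i+1},\dots,a_j\}$ is independent for each $i$. So the formula is satisfiable if and only if $\alpha(G_0)$ is at least $n$ plus the total length of the clauses.

Let $H_0$ be a fixed free graph with $\vc(H_0)=\tau$, and let $G:=G_0+H_0$. Keeping $H_0$ and a maximum independent set of $G_0$ gives a free graph. On the other hand, $\alpha_\F(G)\leq\alpha(G)+\tau=\alpha(G_0)+|V(H_0)|$. Hence equality holds, and $\alpha_\F(G)$ tells us whether the formula is satisfiable. Deleting $H_0$ and the $2n$ literal vertices leaves a subgraph of a triangle-path, so the parameter is $2n+\Oh(1)$.
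\end{proof}

\section{Sparsifying local constraints}\label{sec:sparse}

This section concerns a graph $A$, which will be $G-X$ in the applications, and a constant $d\geq1$. We work in one of two settings.
\begin{enumerate}
\item[(I)] $d=1$, and $A$ belongs to a fixed minor-closed class of bounded bridge-depth.
\item[(II)] $d$ is arbitrary, and $A$ is a linear forest.
\end{enumerate}
A \emph{$d$-cut} is a vertex set whose removal leaves components on at most $d$ vertices. A \emph{demand} is a nonempty set of at most $d$ vertices that induces a connected subgraph of $A$. A set \emph{hits} a demand if it intersects it. In both settings, $A$ has bounded treewidth and each vertex lies in $\Oh(1)$ demands.

For $R\subseteq V(A)$ and a family $\cD$ of demands, let $\opt(R,\cD)$ be the minimum size of a $d$-cut of $A[R]$ that hits all members of $\cD$ contained in $R$. Let $\opt(R):=\opt(R,\emptyset)$, and define the \emph{excess} as $\ex(R,\cD):=\opt(R,\cD)-\opt(R)$. We write $\opt(A)$ for $\opt(V(A))$. These values can be computed in polynomial time, by dynamic programming in setting~(I) and by the greedy algorithm below in setting~(II).

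\begin{lemma}\label{lem:helly}
There is a nondecreasing function $\beta$ such that, whenever $\ex(R,\cD)>c\geq 0$, some subfamily $\cD'\subseteq\cD$ of at most $\beta(c)$ demands contained in $R$ satisfies $\ex(R,\cD')>c$.
\end{lemma}
\begin{proof}
\textbf{(I)} Identify the demands in $R$ with a vertex set $S\subseteq R$, and let $\beta_0$ bound the size of minimal blocking sets. We prove the bound $(c+1)\beta_0$ by induction on $c$. Since the excess is positive, $S$ contains a minimal blocking set $B$ of $A[R]$. Let $e:=\ex(R,B)\geq1$. If $e>c$ we are done. Otherwise, note that every $S'$ with $B\subseteq S'\subseteq R$ satisfies $\ex(R,S')=e+\ex(R\setminus B,S'\setminus B)$. Apply induction to $R\setminus B$, $S\setminus B$, and $c-e$, and add $B$ to the result.

\textbf{(II)} On each path of $A[R]$ we must hit the demands and all intervals of $d+1$ vertices. The standard greedy algorithm does so optimally: it repeatedly picks the leftmost right endpoint of an interval that is not yet hit. Each step advances by at most $d+1$ positions, starting from position zero. Call a step \emph{short} if it advances by less; such a step is caused by a demand. Suppose the path has $m$ vertices and there are $g$ steps, of which $s$ are short. Then $m-d\leq g(d+1)-s$, so
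\[
g\geq\left\lfloor\frac{m+s}{d+1}\right\rfloor\geq\left\lfloor\frac{m}{d+1}\right\rfloor+\left\lfloor\frac{s}{d+1}\right\rfloor.
\]
Hence the excess of this path is at least $\lfloor s/(d+1)\rfloor$. Retain one responsible demand for each of the first $(c+1)(d+1)$ short steps, or for all short steps if there are fewer. The greedy algorithm takes these same short steps on the retained demands. So the excess of the path is either unchanged or larger than $c$. Excess is additive over paths, and at most $c+1$ paths of positive excess are needed. Thus $\beta(c)=(c+1)^2(d+1)$ suffices.
\end{proof}

A \emph{colored demand} is a pair consisting of a demand and a color. For a set $\cS$ of colored demands and a set $\Theta$ of colors, let $\cS_\Theta$ consist of the members whose color is in $\Theta$. In the next lemma, $\Theta$ is the set of active colors and $\cE$ is a set of waived constraints.

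\begin{lemma}\label{lem:sparse}
Given $A$, a set $\cS$ of colored demands using $\gamma$ colors, and integers $k,r\geq0$, one can compute a set $\cS'\subseteq\cS$ of size $(\gamma+k+r+2)^{\Oh(1)}$ in time polynomial in $|V(A)|+\gamma+k+r$, such that the following holds for all color sets $\Theta$ and all $\cE\subseteq\cS$ with $|\cE|\leq r$. If a $d$-cut $Y$ of size at most $\opt(A)+k$ hits all of $\cS'_\Theta\setminus\cE$, then some $d$-cut of size at most $|Y|$ hits all of $\cS_\Theta\setminus\cE$.
\end{lemma}
\begin{proof}
Take a tree decomposition as in Section~\ref{sec:prelims}, with bags of size at most $\omega\in\Oh(1)$. Let $\beta:=\beta(5\omega)$ and $m:=k+r(\omega+1)+1$. We build $\cS'$ in two steps. The first splits $A$ into pieces of bounded excess, and the second selects representative obstructions in each piece.

\textbf{Step 1.} For each set $T$ of at most $\beta$ colors, apply Lemma~\ref{lem:mark} to the property $\ex(R,\cS_T)>\omega$. In outcome~(i), call $T$ \emph{heavy}. For each of the sets $R_1,\dots,R_m$, put into $\cS'$ at most $\beta$ members of $\cS_T$ inside $R_i$ that witness $\ex(R_i,\cS_T)>\omega$. In outcome~(ii), call $T$ \emph{light} and record the set of nodes. Let $M$ be the closure of all recorded nodes under lowest common ancestors, and let $W:=W(M)$. From now on, pieces are pieces of $M$. Add to $\cS'$ all members of $\cS$ that intersect $W$.

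\textbf{Step 2.} For each demand $Z$ of $A$ that intersects $W$, introduce an \emph{auxiliary} color, and give this color to the singleton demands $\{v\}$ with $v\in N_A(Z)$. There are $\Oh(|W|)$ auxiliary colors. Consider a piece $Q$, an integer $0\leq c<5\omega$, and a set $T$ of at most $\beta$ colors, original or auxiliary. Let $\mathcal H(Q,c,T)$ be the family of all sets $\cD$ of at most $\beta$ colored demands inside $Q$, with colors in $T$, such that $\ex(Q,\cD)>c$.

As long as this family contains more than $\beta\cdot\beta!\,(r+1)^\beta$ sets, the sunflower lemma (see~\cite{FLSZ}) finds $r+2$ of them whose pairwise intersections are all equal. Discard one of these. If the discarded set is disjoint from a set $\cE$ of size at most $r$, then so is one of the other $r+1$. So the final family $\mathcal H'(Q,c,T)$ has a set disjoint from $\cE$ whenever $\mathcal H(Q,c,T)$ does. Add to $\cS'$ all demands with an original color that occur in $\mathcal H'(Q,c,T)$.

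The bounds on size and running time follow because $\beta$ and $\omega$ are constants. For correctness, fix $\Theta$, $\cE$, and $Y$ as in the statement.

\begin{claim}\label{clm:excess}
Every piece $Q$ satisfies $\ex(Q,\cS_\Theta)\leq3\omega$.
\end{claim}
\begin{claimproof}
Let $T\subseteq\Theta$ with $|T|\leq\beta$. Suppose $T$ is heavy, with sets $R_1,\dots,R_m,B$, and let $R_0$ contain the remaining vertices. Then $\opt(A)\leq m\omega+\sum_{i=0}^m\opt(R_i)$. At least $m-r$ of the $m$ witnesses are disjoint from $\cE$, and $Y$ hits all their demands. Therefore
\[
|Y|\geq\sum_{i=0}^m\opt(R_i)+(m-r)(\omega+1)\geq\opt(A)+m-r(\omega+1)>\opt(A)+k,
\]
a contradiction. So $T$ is light, and $Q$ lies in a set $R$ with $\ex(R,\cS_T)\leq\omega$. For $R':=R\setminus N[Q]$ we obtain
\[
\opt(Q,\cS_T)+\opt(R')\leq\opt(R,\cS_T)\leq\opt(R)+\omega\leq\opt(Q)+\opt(R')+3\omega,
\]
using $|N(Q)|\leq2\omega$. Thus $\ex(Q,\cS_T)\leq3\omega$ for all such $T$, and the claim follows from Lemma~\ref{lem:helly}.
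\end{claimproof}

Let $\Theta^+$ consist of $\Theta$ and the auxiliary colors of those components of $A-Y$ that intersect $W$. The set $Y$ hits every demand with one of these auxiliary colors. For each piece $Q$ we define a set $Y_Q$ of size at most $|Y\cap Q|$. Let $c:=|Y\cap Q|-\opt(Q)\geq0$.
\begin{itemize}
\item If $c\geq5\omega$, let $Y_Q$ consist of $N(Q)$ and a minimum $d$-cut of $A[Q]$ hitting the members of $\cS_\Theta$ inside $Q$. By Claim~\ref{clm:excess} it has size at most $\opt(Q)+5\omega\leq|Y\cap Q|$.
\item If $c<5\omega$, let $Y_Q$ be a minimum $d$-cut of $A[Q]$ hitting all colored demands inside $Q$ that have a color in $\Theta^+$ and are not in $\cE$. Suppose it is larger than $Y\cap Q$. By Lemma~\ref{lem:helly}, some $\mathcal H(Q,c,T)$ with $T\subseteq\Theta^+$ has a set disjoint from $\cE$. Then so does $\mathcal H'(Q,c,T)$. But $Y\cap Q$ is a $d$-cut of $A[Q]$ of size $\opt(Q)+c$ that hits every demand in the latter set, a contradiction.
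\end{itemize}
Let $Y':=(Y\cap W)\cup\bigcup_QY_Q$, so that $|Y'|\leq|Y|$.

Consider a component $Z'$ of $A-Y'$ that contains a vertex $w\in W$. Then $w\notin Y$; let $Z$ be its component in $A-Y$. We claim that $Z'\subseteq Z$. Otherwise $Z'$ contains a vertex $v\in N(Z)\subseteq Y$. As $Y\cap W\subseteq Y'$, this vertex lies in a piece $Q$. In the first case above, $N(Q)\subseteq Y'$ separates $v$ from $w$. In the second case, $v\in Y_Q$ because of the auxiliary color of $Z$. Both are impossible.

Every other component of $A-Y'$ lies within a piece, so $Y'$ is a $d$-cut. A member of $\cS_\Theta\setminus\cE$ that avoids $W$ lies in a piece $Q$ and is hit by $Y_Q$. A member that intersects $W$ belongs to $\cS'$, so it is hit by $Y$. By the previous paragraph it is then also hit by $Y'$.
\end{proof}

\section{Polynomial kernelizations}\label{sec:kernel}

We first treat the case in which the modulator is itself a solution. The proof for minors follows the near-protrusion argument of Fomin et al.~\cite{FLMS}. It uses only that $G-X$ has bounded treewidth, so \F need not contain a planar graph.

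\begin{lemma}\label{lem:small}
Let \C be a class of \F-minor-free graphs of bounded treewidth. Then \FM and \FS have polynomial kernels parameterized by the distance to \C.
\end{lemma}
\begin{proof}
Since $X$ is a solution, we may assume $\ell\leq k$. For subgraphs we must hit a polynomial-size family of sets with at most $h$ elements each, and the sunflower kernel for \textsc{$h$-Hitting Set}~\cite{FLSZ} gives a compression. We turn to minors. Fix a tree decomposition of $A:=G-X$ with bags of size at most $\omega\in\Oh(1)$.

For each $h$-element set $L\subseteq X$, apply Lemma~\ref{lem:mark} with $m=k+h$ to the property that $A[R]$ has a component adjacent to every vertex of $L$. In outcome~(i), call $L$ \emph{forbidden}. A vertex set is \emph{legal} if it intersects all forbidden sets. Every solution of size at most $k$ is legal, since otherwise it would leave a $K_{h,h}$-minor.

Let $M$ be the closure under lowest common ancestors of all nodes found in outcome~(ii), and let $X':=X\cup W(M)$. A component $D$ of $G-X'$ has at most $2\omega$ neighbors in $W(M)$, and every $h$-element subset of $N(D)\cap X$ is forbidden. So for every legal $Y$ we have $|N(D)\setminus Y|\leq s:=h+2\omega$.

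Take $q$ from Lemma~\ref{lem:saturate} for this $s$. Let $p=k^{\Oh(1)}$ be the number of pairs $(L,\theta)$ with $L\subseteq X'$, $|L|\leq s$, and $\theta$ a class of $|L|$-boundaried graphs. For each pair, mark $k+pq$ components $D$ with $L\subseteq N(D)$ and $G\langle D,L\rangle\in\theta$, or all of them if there are fewer. Obtain $G'$ by deleting the unmarked components.

\begin{claim}
Every legal solution $Y$ of $G'$ with $|Y|\leq k$ is a solution of $G$.
\end{claim}
\begin{claimproof}
Restore the unmarked components one at a time. Let $D_0$ be the next one, and let $L:=N(D_0)\setminus Y$. At least $pq$ marked components $D$ avoid $Y$, satisfy $L\subseteq N(D)$, and have $G\langle D,L\rangle$ equivalent to $G\langle D_0,L\rangle$. Among them, $q$ have the same set $L':=N(D)\setminus Y$ and equivalent graphs $G\langle D,L'\rangle$. By Lemma~\ref{lem:saturate}, attaching a new copy of one of them to $L'$ creates no \F-minor. Delete the edges from this copy to $L'\setminus L$, and then replace it by the equivalent $G\langle D_0,L\rangle$. This restores $D_0$ and creates no \F-minor either.
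\end{claimproof}

So it suffices to decide whether $G'$ has a legal solution of size at most $\ell$. For each marked $D$ and each pair $(L,\theta)$ with $L\subseteq N(D)$, compute the minimum size of a set $Y_D\subseteq D$ with $G\langle D\setminus Y_D,L\rangle\in\theta$. Record $k+1$ if there is no such set of size at most $k$. This is a monadic second-order optimization problem on a graph of bounded treewidth, so it takes polynomial time~\cite{ALS}.

Output $G[X']$, the integer $\ell$, the forbidden sets, and the neighborhoods and tables of the marked components. The output has size $k^{\Oh(1)}$. A nondeterministic algorithm can guess a legal set $Y_0\subseteq X'$ and, for each marked $D$, a class for the boundary $N(D)\setminus Y_0$. It checks that $|Y_0|$ plus the sum of the table entries is at most $\ell$. It then glues a fixed representative of each class to $G[X'\setminus Y_0]$ and tests for \F-minors~\cite{RS}. Hence we have a compression, and Observation~\ref{obs:compress} applies.
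\end{proof}

We now come to the kernel for absorbing families. Absorption lets us describe a solution by a constant-size set $L$ and an independent set of $G-N[L]$. There are $|V(G)|^{\Oh(1)}$ choices for $L$, and the main point is to reduce this number to $k^{\Oh(1)}$.

\begin{lemma}\label{lem:absorb}
Let \F contain a $P_3$-subgraph-free graph, and let \C be a minor-closed class of bounded bridge-depth. If \F absorbs every graph in $\C^\infty$, then \textsc{\F-$\mathit{type}$-Free Deletion} has a polynomial kernel parameterized by the distance to \C.
\end{lemma}
\begin{proof}
If $P_2\notin\C^\infty$, then $G-X$ has a vertex cover of constant size. We add it to $X$ and apply Lemma~\ref{lem:small} to the class of edgeless graphs. So assume $P_2\in\C^\infty$. Then $J+j\cdot P_2\in\C^\infty$ for all $J\in\C^\infty$ and $j\geq0$, since this graph is a subgraph of many copies of $J$ or, if $J$ is edgeless, of $P_2$.

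Call $L\subseteq V(G)$ \emph{admissible} if $|L|\leq2\tau$, the graph $G[L]$ is free, and $G-N[L]$ contains two disjoint independent sets of size $2\tau$ with a perfect matching between them. This can be tested in polynomial time, and subsets of admissible sets are admissible. Abbreviate $b(G[L])$ to $b(L)$. These finitely many values are built into the algorithm. For admissible $L$ define
\[
\val(L):=|L|+b(L)+\alpha(G-N[L]).
\]

\begin{claim}\label{clm:lower}
Every admissible $L$ satisfies $\val(L)\leq\alpha_\F(G)$.
\end{claim}
\begin{claimproof}
Let $S$ be a maximum independent set of $G-N[L]$. It misses an endpoint of each of the $2\tau$ matching edges, so it misses at least $\tau\geq b(L)$ vertices in one of the two independent sets. Let $S'$ consist of $b(L)$ of these. Then $G[L\cup S\cup S']$ is a subgraph of $G[L]+K_{b(L),|S|}$, and hence free.
\end{claimproof}

\begin{claim}\label{clm:upper}
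One can compute in polynomial time a number $\alpha_0\leq\alpha_\F(G)$ such that $\alpha_\F(G)=\alpha_0$ or $\alpha_\F(G)=\val(L)$ for some admissible $L$.
\end{claim}
\begin{claimproof}
For each $L$ of size at most $2\tau$, use local search to find an independent set $S_L$ of $G-N[L]$ that cannot be enlarged by adding at most $2\tau$ vertices and removing fewer. Let $\alpha_0$ be the maximum size of a set that induces a free graph and differs from some $S_L$ in at most $8\tau$ vertices.

Let $G[I]$ be free with $|I|=\alpha_\F(G)$, and take a crown partition $(C,P,L)$ of $G[I]$. Then $C$ is an independent set of $G-N[L]$, and $G[L]+|P|\cdot P_2$ is free. If $L$ is admissible, then absorption gives $D\subseteq L$ with $b(L\setminus D)\geq|D|+|P|$. Hence $\val(L\setminus D)\geq|L|+|P|+|C|=|I|$, and equality holds by Claim~\ref{clm:lower}.

Suppose that $L$ is not admissible. If $C\setminus S_L$ contained $2\tau$ vertices, then they could not be matched into $S_L$. By Hall's theorem, some subset of them would have fewer neighbors in $S_L$ than elements, and this would give a local improvement. So $|C\setminus S_L|<2\tau$. Since $|S_L|\leq\alpha_\F(G)\leq|C|+2\tau$, we get $|S_L\setminus C|<4\tau$. Thus $I$ differs from $S_L$ in fewer than $8\tau$ vertices, and $\alpha_0=|I|$.
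\end{claimproof}

Next we construct sets $X\subseteq X_0\subseteq X_1\subseteq\dots\subseteq X_{2\tau+1}$. For each graph $J\notin\C^\infty$ on at most $2\tau$ vertices, a maximal packing of $J$-subgraphs in $G-X$ has constant size. Obtain $X_0$ by adding the vertices of all these packings to $X$. Now every subgraph of $G-X_0$ on at most $2\tau$ vertices lies in $\C^\infty$.

Given $X_i$, apply Lemma~\ref{lem:sparse} in setting~(I) to $A:=G-X_i$. The colors are the vertices of $X_i$, and the demand $\{v\}$ has color $x$ whenever $vx\in E(G)$. Use $|X_i|+3\tau$ in the role of $k$, and $r=0$. Obtain $X_{i+1}$ by adding to $X_i$ all vertices of the selected demands. There are constantly many rounds, so $|X_{2\tau+1}|=k^{\Oh(1)}$.

\begin{claim}\label{clm:local}
If admissible sets exist, then $\val$ attains its maximum on a subset of $X_{2\tau+1}$.
\end{claim}
\begin{claimproof}
Let $L$ be a smallest admissible set of maximum value, and suppose $L\not\subseteq X_{2\tau+1}$. Since $|L|\leq2\tau$, there is an index $0\leq i\leq2\tau$ such that $L$ avoids $X_{i+1}\setminus X_i$. Put $L_1:=L\cap X_i$ and $J:=G[L\setminus X_i]$. Then $J\in\C^\infty$ is nonempty and disjoint from $X_{i+1}$. We first prove
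\begin{equation}\label{eq:reopt}
\alpha(G-N[L_1])\geq\alpha(G-N[L])+\alpha(J).
\end{equation}
Let $S$ be the union of a maximum independent set of $G-N[L]$ and one of $J$. It is independent, and $S\cap N[L_1]\subseteq V(J)$. Let $A:=G-X_i$ and consider its vertex cover $Y:=V(A)\setminus S$. From $\val(L)\geq\val(\emptyset)\geq\alpha(A)$ we get $|S|\geq\alpha(A)-3\tau$. Hence $|Y|\leq\vc(A)+|X_i|+3\tau$.

Let $\Theta:=(S\cap X_i)\cup L_1$. The only demands with a color in $\Theta$ that $Y$ can miss lie in $J$, and none of these was selected. By Lemma~\ref{lem:sparse}, there is a vertex cover $Y'$ of $A$ with $|Y'|\leq|Y|$ that contains all neighbors of $\Theta$ in $A$. Then $(S\cap X_i)\cup(V(A)\setminus Y')$ is an independent set of $G-N[L_1]$ of size at least $|S|$. This proves~\eqref{eq:reopt}.

The graph $G[L_1]+J+b(L)\cdot P_2$ is a subgraph of $G[L]+K_{b(L),b(L)}$, so it is free. Since \F absorbs $J+b(L)\cdot P_2$, there is a set $D\subseteq L_1$ with $b(L_1\setminus D)\geq|D|+\vc(J)+b(L)$. Using~\eqref{eq:reopt} and $\vc(J)+\alpha(J)=|V(J)|$, we obtain
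\[
\val(L_1\setminus D)\geq|L_1|+\vc(J)+b(L)+\alpha(G-N[L])+\alpha(J)=\val(L).
\]
This contradicts the choice of $L$.
\end{claimproof}

If $\alpha_0\geq|V(G)|-\ell$, the instance is positive. Otherwise, by the three claims, it is positive if and only if some admissible $L\subseteq X_{2\tau+1}$ satisfies
\[
\alpha(G-N[L])\geq|V(G)|-\ell-|L|-b(L).
\]
This is a disjunction of $k^{\Oh(1)}$ instances of \VC, each with a modulator to \C of size at most $k$. Reduce each to size $k^{\Oh(1)}$ by Theorem~\ref{thm:bjs}. The resulting list is a compression, and Observation~\ref{obs:compress} gives the kernel.
\end{proof}

We can now assemble the two classifications.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The first item is Lemma~\ref{lem:absorb}. The third follows from Theorem~\ref{thm:bjs} and Lemma~\ref{lem:mk}. The lower bound in the second item is Lemma~\ref{lem:compose}. For the Turing kernel, we use that Algorithm~1 of~\cite{DJ} solves the problem in polynomial time by making \VC queries on induced subgraphs of $G$. Each of these has a modulator to \C of size at most $k$, so Theorem~\ref{thm:bjs} reduces each query to size $k^{\Oh(1)}$.
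\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
If $t<\mintw(\F)$, then graphs of treewidth at most $t$ are \F-minor-free and Lemma~\ref{lem:small} applies.

For the second item, apply Theorem~\ref{thm:classes} to the class \C of forests, for which $\C^\infty=\C$. By K\H{o}nig's theorem, a forest $J$ contains $\vc(J)\cdot P_2$ as a subgraph. So \F absorbs all forests if and only if it absorbs all matchings.

In the remaining cases $t\geq\mintw(\F)$. If \F has no $P_3$-subgraph-free member, then the problem is \MK-hard already for treewidth $\mintw(\F)$~\cite[Section~3]{DJ}. If it has one, then $t\geq2$. Triangle-paths have treewidth two, so Lemma~\ref{lem:mk} applies.
\end{proof}

As an example, we determine the boundary for the problem of reducing the matching number. It differs from the boundary for \VC, which is the case $c=1$.

\begin{corollary}
Let $\F=\{c\cdot P_2\}$ with $c\geq2$, and let \C be a nonempty minor-closed class. Unless \containment, \FM has a polynomial kernel parameterized by the distance to \C if and only if the graphs in \C have bounded feedback vertex number.
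\end{corollary}
\begin{proof}
If the feedback vertex number is bounded, then so is the bridge-depth, and $\C^\infty$ contains only forests. These are absorbed, because matchings are. Otherwise the Erd\H{o}s--P\'osa theorem~\cite{EP} shows that \C contains arbitrarily many disjoint triangles, so $J:=(c-1)\cdot K_3\in\C^\infty$. This graph is free and $\vc(J)=2(c-1)>b(\emptyset)$, so it is not absorbed. Now apply Theorem~\ref{thm:classes}.
\end{proof}

\section{Modulators to a linear forest}\label{sec:linear}

In this section we consider \FM for an arbitrary family \F, and $A:=G-X$ is a linear forest. If no member of \F is a linear forest, then $A$ is \F-minor-free and Lemma~\ref{lem:small} gives a polynomial kernel. So assume that some member is a linear forest. Then there is a largest integer $d\geq1$ such that $n\cdot P_d$ is \F-minor-free for all $n$. Call a solution $Y$ \emph{tidy} if $Y\setminus X$ is a $d$-cut of $A$.

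As in~\cite{JP}, we describe the components that a solution leaves in $A$ by their neighbors in the modulator. Components that occur often can be duplicated without harm. The others are few, and they become the waived constraints of Lemma~\ref{lem:sparse}.

\begin{lemma}\label{lem:tidy}
The question whether a tidy solution of size at most $\ell$ exists has a compression.
\end{lemma}
\begin{proof}
The union of $X$ and a $d$-cut of $A$ is a tidy solution, so we may assume $\ell\leq\opt(A)+k$. Orient each path of $A$. A \emph{pattern} is a sequence $\theta=(X_1,\dots,X_j)$ of subsets of $X$, with $1\leq j\leq d$, whose union has at most $h$ elements. These elements are the \emph{labels} of $\theta$. Let $\gamma=k^{\Oh(1)}$ be the number of patterns. To \emph{attach} $\theta$ to a graph containing its labels means to add a new path whose $i$th vertex is joined to $X_i$. A pattern is \emph{dominated} by another if it is contained, entry by entry, in a contiguous subsequence of the other.

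Use the patterns as colors. A demand $S=\{v_1,\dots,v_j\}$, listed in order, receives color $(X_1,\dots,X_j)$ whenever $X_i\subseteq N_G(v_i)$ for all $i$. For $K\subseteq X$, its \emph{$K$-profile} is the sequence $(N_G(v_i)\cap K)_{i=1}^j$. Take $q$ from Lemma~\ref{lem:saturate} for $s=h$, and let
\[
u:=d(q\gamma+hk^h),\qquad r:=ud\gamma.
\]
Apply Lemma~\ref{lem:sparse} in setting~(II) to obtain $\cS'$. Let $W$ be the union of the demands in $\cS'$.

Let $K\subseteq X$, and let $\Lambda$ be a set of patterns that each have fewer than $h$ labels, all in $K$. Define $\Theta(K,\Lambda)$ as the set of patterns with all labels in $K$ that are not dominated by a member of $\Lambda$. A \emph{certificate} consists of such $K$ and $\Lambda$, a set $U\subseteq W$ of size at most $u$, and a $d$-cut $Y_A$ of $A$, such that:
\begin{enumerate}
\item[(a)] attaching $q$ copies of each member of $\Lambda$ to $G[K\cup U]$ gives an \F-minor-free graph;
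\item[(b)] $|Y_A|+|X\setminus K|\leq\ell$, and $Y_A$ hits every member of $\cS'_{\Theta(K,\Lambda)}$ that is not contained in $U$.
\end{enumerate}

\begin{claim}
A certificate exists if and only if there is a tidy solution of size at most $\ell$.
\end{claim}
\begin{claimproof}
Let $Y$ be such a solution, and put $K:=X\setminus Y$ and $Y_A:=Y\setminus X$. Let $\Lambda$ consist of the $K$-profiles with fewer than $h$ labels that are shared by at least $q$ components of $A-Y_A$. Call a component \emph{rare} if its profile is not in $\Lambda$. As $G-Y$ has no $K_{h,h}$-minor, each $h$-element subset of $K$ lies in the neighborhood of fewer than $h$ components. So there are at most $q\gamma+hk^h$ rare components. Let $U$ be the set of their vertices that lie in $W$; then $|U|\leq u$.

The graph in~(a) is a subgraph of $G-Y$. For~(b), consider a member of $\cS'_{\Theta(K,\Lambda)}$ that $Y_A$ misses. It lies in a component of $A-Y_A$. This component is rare, since otherwise its profile would dominate the color of the demand. Hence the demand is contained in $U$.

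Conversely, take a certificate and let $\Theta:=\Theta(K,\Lambda)$. Let $\cE$ be the set of colored demands contained in $U$, so that $|\cE|\leq r$. By Lemma~\ref{lem:sparse}, some $d$-cut $Y'$ with $|Y'|\leq|Y_A|$ hits all of $\cS_\Theta\setminus\cE$. Consider a component $S$ of $A-Y'$ that is not contained in $U$. As a demand, it has no color in $\Theta$. If $S$ had at least $h$ neighbors in $K$, then restricting its $K$-profile to $h$ of them would give a color of $S$ in $\Theta$. So its $K$-profile is a pattern, and it is dominated by a member of $\Lambda$.

It follows that $G-(Y'\cup(X\setminus K))$ is a subgraph of the graph obtained from $G[K\cup U]$ by attaching sufficiently many copies of the members of $\Lambda$. By~(a) and repeated use of Lemma~\ref{lem:saturate}, that graph is \F-minor-free. So $Y'\cup(X\setminus K)$ is a tidy solution of size at most $\ell$.
\end{claimproof}

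Condition~(a) depends only on $G[X\cup W]$. Condition~(b) depends only on $A$, $\cS'$, and $\ell$, and it remains to shrink $A$. Delete every component of $A$ that avoids $W$, and subtract the size of its minimum $d$-cut from $\ell$. Then, while $A$ has a run of $2d+2$ consecutive vertices outside $W$, shorten the run by $d+1$ vertices and decrease $\ell$ by one.

The latter operation lowers by exactly one the minimum size of a $d$-cut hitting any given demands inside $W$. Indeed, a $d$-cut of the longer graph contains one of the first $d+1$ vertices of the run. We can splice out the $d+1$ vertices following it, at least one of which is in the cut. In the other direction, a $d$-cut of the shorter graph contains a vertex of the shortened run. We can insert $d+1$ vertices after it and add the last of them to the cut.

Afterwards $A$ has $\Oh(|W|)$ vertices. Output it together with $G[X\cup W]$, $X$, $\cS'$, and $\ell$. This has size $k^{\Oh(1)}$, and a certificate can be verified in polynomial time~\cite{RS}.
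\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We already dealt with the case that no member of \F is a linear forest. Otherwise, let $z$ be the smallest integer such that $z\cdot P_{d+1}$ has an \F-minor. For a solution $Y$, a maximal packing of $(d+1)$-vertex paths in $A-Y$ has fewer than $z$ members. If $Z$ is the union of such a packing, then $Y$ is tidy for the modulator $X\cup Z$.

Hence the instance is positive if and only if, for some $Z\subseteq V(A)$ of size at most $(z-1)(d+1)$, the instance $(G,X\cup Z,\ell)$ has a tidy solution of size at most $\ell$. There are polynomially many sets $Z$, and Lemma~\ref{lem:tidy} turns each into a query of size $k^{\Oh(1)}$. By Observation~\ref{obs:compress}, this is a polynomial Turing kernel. If all members of \F are connected, then $z=1$ and the only choice is $Z=\emptyset$. We then have a compression, and therefore a polynomial kernel.
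\end{proof}

\section{Conclusion}

Under the usual hardness assumptions, Theorem~\ref{thm:tw} settles the existence of polynomial kernels and polynomial Turing kernels for \FM and \FS, for all finite families and all modulators to constant treewidth. The two notions differ exactly when the parameter is the feedback vertex number and \F has a $P_3$-subgraph-free member but fails to absorb some matching.

We have not obtained a classification for all families and all minor-closed classes simultaneously. Such a result would have to decide whether \textsc{Vertex Planarization} has a polynomial kernel in the solution size, which is a well-known open problem. Even for classes of bounded treewidth, it would have to cover the conjecture of Greilhuber and Sharma~\cite{GS} on \textsc{Component Order Connectivity}. A more modest question concerns linear forests: Theorems~\ref{thm:classes} and~\ref{thm:linear} do not decide for every disconnected family whether the Turing kernel can be replaced by a kernel, and a version of absorption for longer paths may give the answer. Finally, the exponents in our running times depend on \F, so the question from~\cite{DJ} about a uniformly polynomial running time remains open.

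\end{document}
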